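\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\calG{\mathcal{G}}
\newcommand\size[1]{{\lvert #1\rvert}}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\title{Large cliques in high-chromatic graphs with an excluded induced subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In graphs that exclude induced subdivisions of a fixed graph $F$, large chromatic number is now known to be caused only by cliques and by Burling graphs.
The proofs leave open whether a clique of size $\omega$ can be accompanied by chromatic number exponential in $\omega$, or larger.

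We prove that every $n$-vertex graph with clique number $\omega$ and no induced subdivision of $F$ has chromatic number at most $(\omega\log n)^{C\log\omega}$, where $C$ depends only on $F$.
Thus Scott's conjecture holds with a quasi-polynomial bound whenever $\omega\geq\log n$.
When $\omega\leq\log n$, the theorem extends the Fox--Pach bound for string graphs to every excluded subdivision, and it reduces the exponent in a theorem of Nguyen, Scott, and Seymour from linear to logarithmic in $\omega$.
We obtain the corresponding bound on the independence ratio with the average degree in place of $n$.
No bound polynomial in $\omega$ and $\log n$ is possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi(G)$, $\omega(G)$, and $\alpha(G)$ denote the chromatic number, the clique number, and the independence number of a graph $G$.
A hereditary class of graphs is \emph{$\chi$-bounded} if $\chi$ is bounded on it by a function of $\omega$.
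The study of such classes has a qualitative side, which asks what can force large chromatic number, and a quantitative side, which asks how large a clique one can then guarantee.

For classes that exclude the induced subdivisions of a fixed graph, the qualitative side has just been settled.
Scott~\cite{Sco97} conjectured that these classes are $\chi$-bounded.
Pawlik et~al.~\cite{PKK14} refuted this by representing Burling's triangle-free graphs $B_k$, which have $\chi(B_k)=k$~\cite{Bur65}, as intersection graphs of segments.
Let $\beta(G)$ be the largest $k$ such that $G$ contains an induced copy of $B_k$.
Abrishami et~al.~\cite{ABD26} call a hereditary class \emph{Burling-controlled} if $\chi$ is bounded on it by a function of $\omega$ and $\beta$.
They proved this property for string graphs and, more generally, for all $\rho$-controlled classes with an excluded induced subdivision.
A theorem presented by Walczak~\cite{Wal26} shows that the assumption of $\rho$-control always holds.
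Hence every class with an excluded induced subdivision is Burling-controlled.

Much less is known on the quantitative side.
The proof in~\cite{ABD26} gains one clique vertex in each step of an induction, and the resulting bounds are far larger than exponential in $\omega$.
Large bounds cannot be ruled out on general grounds, as Briański, Davies, and Walczak~\cite{BDW24} constructed $\chi$-bounded classes whose optimal bounding functions grow arbitrarily fast.
Even for an excluded path, a quasi-polynomial bound was obtained only very recently~\cite{Path26}, and polynomial bounds are known only for short paths~\cite{Ngu25,P726}.

Two results give good bounds at the price of a logarithmic dependence on the number $n$ of vertices.
Fox and Pach~\cite{FP14} proved that string graphs satisfy $\chi\leq(\log n)^{O(\log\omega)}$.
Their proof uses a separator theorem and the existence of nearly linear complete bipartite subgraphs in dense string graphs.
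Neither tool is available for an arbitrary excluded subdivision: line graphs of cubic expanders and complements of triangle-free graphs are all claw-free.
For an arbitrary excluded subdivision and fixed $\omega$, Nguyen, Scott, and Seymour~\cite{NSS24} found independent sets of size $n/(\log n)^{O(\omega)}$.
The resulting bound on $\chi$ is exponential in $\omega$, and it gives no information once $\omega\geq\log n$.

\subsection*{Our contribution}

We prove a bound that is quasi-polynomial in $\omega$ and holds for every excluded subdivision.
Logarithms are binary.

\begin{theorem}
\label{thm:chi}
For every graph $F$, there is a constant $C$ such that every graph $G$ with $n\geq 2$ vertices, clique number $\omega$, and no induced subdivision of $F$ satisfies
\[\chi(G)\leq(\omega\log n)^{C\log\omega}.\]
\end{theorem}

This applies to string graphs, to region intersection graphs over proper minor-closed classes, to graphs with no long holes, and to all graphs with an excluded induced minor.
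For $\omega\leq\log n$, it gives the Fox--Pach bound, up to the constant in the exponent, with no geometric assumption.
For $\omega\geq\log n$, it gives $\chi\leq\omega^{O(\log\omega)}$.
Solving for $\omega$, we obtain
\[\omega(G)\geq 2^{\Omega(\sqrt{\log\chi(G)})}\qquad\text{whenever}\qquad\log\chi(G)\geq(\log\log n)^2.\]
This has the form of the classical Erdős--Hajnal bound~\cite{EH89}, with the chromatic number in place of the number of vertices.

Theorem~\ref{thm:chi} comes from a bound on the independence ratio in which $n$ plays no role.

\begin{theorem}
\label{thm:alpha}
For every graph $F$, there is a constant $C$ such that every graph $G$ with $n\geq 1$ vertices, average degree $d$, clique number $\omega$, and no induced subdivision of $F$ satisfies
\[\alpha(G)\geq\frac{n}{(\omega\log(d+2))^{C\log\omega}}.\]
\end{theorem}

Both results follow from the next one, which says that the clique number can be \emph{halved} at polynomial cost.

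\begin{theorem}
\label{thm:halving}
For every graph $F$, there is a constant $C$ such that every graph $G$ with $n$ vertices, maximum degree $\Delta$, clique number $\omega\geq 2$, and no induced subdivision of $F$ has an induced subgraph with at least $n/(\omega\log(\Delta+2))^C$ vertices and clique number at most $\omega/2$.
\end{theorem}

Burling graphs show that the dependence on $n$ cannot be dropped from Theorem~\ref{thm:chi}.
The exponent cannot be made constant either.

\begin{proposition}
\label{prop:lower}
Let $F$ be the $1$-subdivision of $K_5$.
For every $C\geq 1$, there is a graph $G$ on $n\geq 2$ vertices with no induced subdivision of $F$ such that $\chi(G)>(\omega(G)\log n)^C$.
\end{proposition}

The order of $B_k$ is doubly exponential in $k$, so $\beta(G)\leq\log\log n+O(1)$.
The bound of Theorem~\ref{thm:chi} equals $\omega^{C(\log\omega+\log\log n)}$.
It can therefore be read as a quasi-polynomial form of Burling-control in which $\beta(G)$ is replaced by the largest value that it could take.
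We do not prove the bound with $\beta(G)$ itself.
In particular, we do not show that the $\chi$-bounded classes with an excluded induced subdivision are quasi-polynomially $\chi$-bounded; see Section~\ref{sec:conclusion}.

\section{Overview}
\label{sec:overview}

We write $N(v)$ for the set of neighbors of $v$, and we let $N[v]=N(v)\cup\{v\}$ and $N[Z]=\bigcup_{z\in Z}N[z]$.
Two sets of vertices \emph{touch} if they intersect or some edge joins them.
In this context, we identify a vertex $v$ with the set $\{v\}$.
A subdivision is \emph{proper} if every edge is subdivided at least once.

Throughout, $t\geq 3$ is a fixed integer, and $\calG_t$ is the hereditary class of graphs with no induced proper subdivision of $K_t$.
If $t\geq\size{V(F)}$, then every proper subdivision of $K_t$ contains an induced subdivision of $F$.
It is thus enough to prove Theorems \ref{thm:chi}--\ref{thm:halving} for graphs in $\calG_t$.

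The letter $w$ always denotes an integer with $w\geq 2$ that bounds the clique number.
We let $R=w^{2t}$.
Since $\binom{w+t-1}{t-1}\leq(w+1)^{t-1}\leq R$, Ramsey's theorem gives the following:
\begin{equation}
\label{eq:ramsey}
\text{if $\omega(G)\leq w$, then any $R$ vertices of $G$ include $t$ pairwise non-adjacent ones.}
\end{equation}
A set $S\subseteq V(G)$ is \emph{thin} if $\omega(G[S])\leq w/2$.
Independent sets are thin, and so is every union of thin sets no two of which touch.

\subsection{Dense graphs}

Thin sets will be found inside small dense subgraphs, by the following lemma, which is proved in Section~\ref{sec:dense}.

\begin{lemma}
\label{lem:dense}
There is $a=a(t)$ such that the following holds for every $\epsilon\in(0,1]$.
If $G\in\calG_t$ has $n\geq 1$ vertices, at least $\epsilon n^2$ edges, and $\omega(G)\leq w$, then $G$ has a thin set of size at least $(\epsilon/w)^an$.
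\end{lemma}

\subsection{Routings}

To combine thin sets found in different places, we need to control the edges between these places.
Let $H$ be a loopless multigraph with $V(H)\subseteq V(G)$.
A \emph{routing} of $H$ in $G$ assigns to every edge $e$ of $H$, with ends $z$ and $z'$, a \emph{route}
\[P_e=\{z,x,x',z'\},\qquad\text{where }x\in N_G[z],\quad x'\in N_G[x],\quad z'\in N_G[x'].\]
Two edges of $H$ form a \emph{conflict} if they have no common end and their routes touch in $G$.

Conflicts behave like crossings in a drawing of $H$, and they satisfy an analog of the crossing lemma.
We prove it in Section~\ref{sec:routings}.

\begin{lemma}
\label{lem:crossing}
There is $b=b(t)\geq 1$ such that the following holds.
Let $G\in\calG_t$ satisfy $\omega(G)\leq w$, and let $\mu$ be a positive integer.
Let $H$ be a loopless multigraph with at most $\mu$ edges between any two vertices, routed in $G$ with at most $\xi$ conflicts.
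Then, for every $p\in(0,1]$,
\[\size{E(H)}\leq\frac{w^b\mu}{p}\size{V(H)}+\frac{p^2}{\mu}\xi.\]
\end{lemma}

\subsection{Graphs with a single degree scale}

Suppose that the average degree of $G$ is comparable to its maximum degree $\Delta$.
Lemma~\ref{lem:crossing} will imply that some induced subgraph with a good share of the edges splits into clusters of size $O(\Delta)$ so that few pairs of clusters touch.
Many of these pairs, or of the clusters themselves, must then be dense, and Lemma~\ref{lem:dense} applies to them.
This gives our main technical lemma, which is proved in Section~\ref{sec:main}.

\begin{lemma}
\label{lem:main}
There is $c=c(t)$ such that the following holds for all $\epsilon\in(0,1]$ and $\Delta\geq 1$.
If $G\in\calG_t$ has $n\geq 1$ vertices, maximum degree at most $\Delta$, at least $\epsilon\Delta n$ edges, and $\omega(G)\leq w$, then $G$ has a thin set of size at least $(\epsilon/w)^cn$.
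\end{lemma}

We now derive the three theorems.
The use of stars and of degree scales is inspired by~\cite{NSS24}.

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $w=\omega$ and $L=\lceil\log(\Delta+1)\rceil$, so that $1\leq\Delta<2^L$.
We process the values $j=L,L-1,\ldots,1$, starting with the graph $G$.
At the beginning of step $j$, all degrees in the current graph are less than $2^j$.
If at most $n/(2L)$ of its vertices have degree at least $2^{j-1}$, then we delete them and continue.
Otherwise, we stop.
In either case, at least $n/2$ vertices remain.

If we never stop, then the remaining vertices form an independent set, which is thin.
If we stop at step $j$, then the current graph has maximum degree at most $2^j$ and at least $2^jn/(8L)$ edges.
By Lemma~\ref{lem:main} with $\epsilon=1/(8L)$, it has a thin set of size at least $(8Lw)^{-c}n/2$.
The theorem follows, as $L\leq 2\log(\Delta+2)$ and $\omega\log(\Delta+2)\geq 2$.
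\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
The case $\omega=1$ is trivial, so let $\omega\geq 2$.
At least $n/2$ vertices have degree at most $2d$.
Starting with the subgraph that they induce, apply Theorem~\ref{thm:halving} repeatedly until no edges remain.
This takes at most $\log\omega$ steps.
Each step divides the number of vertices by at most $(\omega\log(2d+2))^{C'}$, where $C'$ is the constant from Theorem~\ref{thm:halving}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Again, let $\omega\geq 2$.
Let $K=(2\omega\log n)^{C'\log\omega}$, where $C'$ is the constant from Theorem~\ref{thm:alpha}.
Every induced subgraph of $G$ has an independent set containing at least a $1/K$ fraction of its vertices.
Removing such sets one after another exhausts $V(G)$ in at most $K\ln n+1$ steps.
\end{proof}

\section{Dense graphs}
\label{sec:dense}

The proof combines dependent random choice, as used for induced subgraphs by Fox and Sudakov~\cite{FS09}, with a way of obtaining non-edges from a large clique that appears in the work of Scott, Seymour, and Spirkl~\cite{SSS23}.

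\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let
\[p=\frac{1}{2R^t},\qquad\gamma=\frac{\epsilon^3p}{4t^2},\qquad\eta=\gamma(2w)^{-t-t^2}.\]
Since $\epsilon/w\leq 1/2$, we can choose $a$ depending only on $t$ so that $m=(\epsilon/w)^an$ satisfies
\begin{equation}
\label{eq:m}
\eta n\geq t^2m\qquad\text{and}\qquad\epsilon n\geq 4t^3m/p.
\end{equation}
Suppose that every thin set has fewer than $m$ vertices.
Then $m>1$, so $\epsilon n\geq R^2$ by~\eqref{eq:m}.
We find an induced $1$-subdivision of $K_t$, which contradicts $G\in\calG_t$.

Call a vertex $v$ \emph{bad} for a set $B\subseteq V(G)$ if $\size{B\setminus N(v)}<\size{B}/(2w)$.
We claim that
\begin{equation}
\label{eq:bad}
\text{if $\size{B}\geq 2m$, then fewer than $m$ vertices are bad for $B$.}
\end{equation}
Otherwise, the set of bad vertices is not thin, so it contains a clique $Q$ with $w/2<\size{Q}\leq w$.
More than $\size{B}/2\geq m$ vertices of $B$ are adjacent to all vertices of $Q$.
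They induce a graph with clique number at most $w-\size{Q}<w/2$, which is a contradiction.

Call an ordered pair $(x,x')$ of not necessarily distinct vertices \emph{poor} if $\size{N(x)\cap N(x')}<\gamma n$.
There are at most $\gamma n^3$ triples $(z,x,x')$ such that $(x,x')$ is poor and $x,x'\in N(z)$.
As the degrees sum to at least $2\epsilon n^2$, at least $\epsilon n$ vertices have degree at least $\epsilon n$.
Hence some neighborhood $A=N(z)$ satisfies $\size{A}\geq\epsilon n$ and contains at most
\[\frac{\gamma n^2}{\epsilon}\leq\frac{\gamma}{\epsilon^3}\size{A}^2=\frac{p}{4t^2}\size{A}^2\]
poor pairs.
Choose $x_1,\ldots,x_t\in A$ independently and uniformly at random.
We make three estimates.

First, $x_1,\ldots,x_t$ are distinct and pairwise non-adjacent with probability at least $p$.
Indeed, since $\size{A}\geq R^2$, a sequence of $R$ independent samples from $A$ has no repetition with probability at least $1/2$.
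In that case, by~\eqref{eq:ramsey}, one of its at most $R^t$ subsequences of length $t$ has the required property.

Second, the probability that some pair $(x_i,x_j)$ with $i<j$ is poor is at most $p/4$.

Third, fix $i<j$, and list the other indices as $\ell_1,\ldots,\ell_{t-2}$.
Let
\[Y_{ij}^0=N(x_i)\cap N(x_j),\qquad Y_{ij}^h=Y_{ij}^{h-1}\setminus N(x_{\ell_h})\quad\text{for }1\leq h\leq t-2.\]
The set $Y_{ij}^{h-1}$ is determined by the samples other than $x_{\ell_h}$.
By~\eqref{eq:bad}, the event that $\size{Y_{ij}^{h-1}}\geq 2m$ and $x_{\ell_h}$ is bad for $Y_{ij}^{h-1}$ has probability at most $m/\size{A}$.
By~\eqref{eq:m}, the probability that this event occurs for some $i$, $j$, and $h$ is at most $p/4$.

We can therefore fix distinct, pairwise non-adjacent vertices $x_1,\ldots,x_t$ for which no pair is poor and none of the last events occurs.
Induction on $h$ gives $\size{Y_{ij}^h}\geq\gamma(2w)^{-h}n\geq 2m$.
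The set $Y_{ij}=Y_{ij}^{t-2}$ consists of the vertices whose neighbors among $x_1,\ldots,x_t$ are exactly $x_i$ and $x_j$.
In particular, the sets $Y_{ij}$ are pairwise disjoint and contain none of $x_1,\ldots,x_t$.

It remains to choose pairwise non-adjacent vertices $y_{ij}\in Y_{ij}$.
We process the sets one at a time.
From the current set, we choose a vertex $y$ that is not bad for any of the other unprocessed sets, and we remove $N(y)$ from each of these.
Every set is reduced fewer than $t^2$ times, each time by a factor of at most $2w$, so it always has at least $\eta n\geq t^2m$ vertices.
By~\eqref{eq:bad}, fewer than $t^2m$ vertices are excluded in any step, so the choice is always possible.
The vertices $x_i$ and $y_{ij}$ induce a $1$-subdivision of $K_t$.
\end{proof}

\section{Routings}
\label{sec:routings}

We first bound the density of simple graphs that have a routing with no conflicts.
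Such routings are a bounded-length version of the induced almost-embeddings used by Korhonen and Lokshtanov~\cite{KL24} to find induced minors.
Routes of edges with a common end may touch in an arbitrary way, and the bound on the clique number is needed to turn them into an induced subdivision.

We use two classical theorems.
By Mader~\cite{Mad72}, every graph with average degree at least $4k$ has a $k$-connected subgraph.
By Thomas and Wollan~\cite{TW05}, every $10\ell$-connected graph is \emph{$\ell$-linked}, that is, any $\ell$ disjoint pairs of its vertices can be joined by $\ell$ disjoint paths.

\begin{lemma}
\label{lem:linking}
There is $b=b(t)\geq 1$ such that if $G\in\calG_t$, $\omega(G)\leq w$, and a simple graph $H$ has a routing in $G$ with no conflicts, then $\size{E(H)}\leq w^b\size{V(H)}$.
\end{lemma}

\begin{proof}
Let $T=t(2tR)^2$ and $k=10t^2T$, and choose $b=b(t)$ so that $2k\leq w^b$.
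Suppose that $\size{E(H)}>2k\size{V(H)}$.
By passing to a subgraph, we can assume that $H$ is $k$-connected.
Its minimum degree is then at least $t(2T+1)$.
Hence we can greedily find $t$ disjoint \emph{spiders} in $H$, where a spider consists of a \emph{center} $z$ and $T$ paths of the form $zuu'$ that share only $z$.
We call $u$ a \emph{middle vertex} and $u'$ its \emph{tip}.

\smallskip
\noindent\emph{Claim.
For every spider, with center $z$, there are a set $U$ of $t-1$ middle vertices, a further middle vertex $v$, a vertex $s\in P_{zv}$, and sets $Q_u$ for $u\in U$ such that
\begin{itemize}
\item $u\in Q_u\subseteq P_{zu}$ and $G[Q_u]$ is connected, for every $u\in U$;
\item no two of the sets $Q_u$ touch, and $s$ touches all of them.
\end{itemize}}

For a middle vertex $u$, write $P_{zu}=\{z,u_1,u_2,u_3\}$, where $u_3=u$ and consecutive vertices in this list are equal or adjacent in $G$.
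Let $Q_u^h=\{u_h,\ldots,u_3\}$ for $h\in\{1,2,3\}$.
For $h=3,2,1$, we either prove the claim or find a set $U_h$ of at least $t(2tR)^{h-1}$ middle vertices such that no two of the sets $Q_u^h$ with $u\in U_h$ touch.
For $U_3$, we take all middle vertices.
This works because $Q_u^3\subseteq P_{uu'}$ and no two of the edges $uu'$ have a common end.

Suppose we have $U_h$, where $h\in\{2,3\}$.
Draw an arc from $v\in U_h$ to $u\in U_h\setminus\{v\}$ when $v_{h-1}$ touches $Q_u^h$.
If some $v$ has $t-1$ out-neighbors $u$, then the claim holds with $s=v_{h-1}$ and $Q_u=Q_u^h$.
Otherwise, the underlying graph is $2(t-2)$-degenerate, so some set $U'\subseteq U_h$ of size at least $\size{U_h}/(2t)$ spans no arc.
Since $u_{h-1}$ touches $Q_u^h$, the vertices $u_{h-1}$ with $u\in U'$ are distinct.
Moreover, for distinct $u,v\in U'$, the sets $Q_u^{h-1}$ and $Q_v^{h-1}$ touch if and only if $u_{h-1}v_{h-1}\in E(G)$.

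Consider the subgraph of $G$ induced on $\{u_{h-1}\colon u\in U'\}$.
If it has a vertex $v_{h-1}$ of degree at least $R$, then by~\eqref{eq:ramsey}, this vertex has $t-1$ pairwise non-adjacent neighbors $u_{h-1}$, and the claim holds with $s=v_{h-1}$ and $Q_u=Q_u^{h-1}$.
Otherwise, the subgraph has an independent set of size at least $\size{U'}/R$, which provides $U_{h-1}$.
Finally, if we reach $U_1$, then $\size{U_1}\geq t$, and the claim holds with $s=z$ and $Q_u=Q_u^1$.
This proves the claim.

\smallskip
As $\size{U}\geq 2$, the vertex $s$ in the claim lies in none of the sets $Q_u$, so it has a neighbor in each of them.
Apply the claim to the $i$th spider for each $i\in\{1,\ldots,t\}$.
Denote the resulting vertices $z$, $v$, and $s$ by $z^i$, $v^i$, and $s^i$, and denote the members of $U$ by $u^{ij}$ with $j\neq i$.

Remove from $H$ the $t+t^2$ vertices $z^i$, $v^i$, and $u^{ij}$.
The remaining graph is $10\binom{t}{2}$-connected, so it contains disjoint paths joining the tip of $u^{ij}$ to the tip of $u^{ji}$ for all $i<j$.
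Extend these to disjoint paths $L_{ij}$ from $u^{ij}$ to $u^{ji}$ in $H$, and let
\[M_{ij}=Q_{u^{ij}}\cup Q_{u^{ji}}\cup\bigcup_{e\in E(L_{ij})}P_e.\]
Each $M_{ij}$ is connected in $G$.
The absence of conflicts gives the following two facts.
\begin{itemize}
\item The route of an edge of $L_{ij}$ does not touch the route of an edge of any other path $L_{i'j'}$. It also does not touch any of the vertices $s^1,\ldots,s^t$, or any of the sets $Q_u$ other than $Q_{u^{ij}}$ and $Q_{u^{ji}}$.
\item The vertex $s^i$ and the sets $Q_{u^{ij}}$ obtained from one spider do not touch those obtained from another spider.
\end{itemize}
Together with the claim, this shows that no two of the sets $M_{ij}$ touch, and that $s^1,\ldots,s^t$ are distinct, pairwise non-adjacent vertices outside these sets.
Furthermore, $s^\ell$ has a neighbor in $M_{ij}$ exactly when $\ell\in\{i,j\}$.
For all $i<j$, take a shortest path from $s^i$ to $s^j$ with interior in $M_{ij}$.
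These paths form an induced proper subdivision of $K_t$, which contradicts $G\in\calG_t$.
\end{proof}

Lemma~\ref{lem:crossing} now follows by the sampling argument familiar from the proof of the crossing lemma.

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Let $b$ be as in Lemma~\ref{lem:linking}.
For every pair of vertices of $H$, select at most one edge between them so that each such edge is selected with probability exactly $1/\mu$.
Select every vertex with probability $p$.
The choices for different pairs and vertices are independent.
Consider the simple graph formed by the selected vertices and the selected edges between them.
Each edge of $H$ belongs to it with probability $p^2/\mu$.
A conflict involves four distinct vertices, so both of its edges belong to it with probability $p^4/\mu^2$.
After one edge is deleted from each remaining conflict, Lemma~\ref{lem:linking} applies.
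Taking expectations, we obtain
\[\frac{p^2}{\mu}\size{E(H)}-\frac{p^4}{\mu^2}\xi\leq w^bp\size{V(H)}.\qedhere\]
\end{proof}

\section{Main result}
\label{sec:main}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $a$ and $b$ be the constants from Lemmas \ref{lem:dense} and~\ref{lem:crossing}, and let
\[A=\frac{8}{\epsilon},\qquad q=\frac{\epsilon}{8(8Aw^b+10A^2)},\qquad h=\frac{\epsilon q^3}{8},\qquad\sigma=\frac{h}{2}\Bigl(\frac{h}{16w}\Bigr)^a.\]
Each of $q$, $h$, and $\sigma$ is at least a power of $\epsilon/w$ whose exponent depends only on $t$.
It is therefore enough to find a thin set of size at least $\min(q^3/2,\:\sigma h\epsilon/24)\cdot n$.
If $\Delta\leq q^{-3}$, then $G$ has an independent set of size at least $n/(\Delta+1)\geq q^3n/2$.
So assume that $\Delta>q^{-3}$, and note that $q^{-3}\geq 4A$.

\smallskip
\noindent\emph{Step 1: clusters.}
Put each vertex in a set $Z$ independently with probability $A/\Delta$.
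The expected size of $Z$ is $An/\Delta$, and the expected number of edges in $G[Z]$ is at most $A^2n/(2\Delta)$.
A vertex of degree $d$ lies outside $N[Z]$ with probability at most $e^{-Ad/\Delta}$, and $de^{-Ad/\Delta}\leq\Delta/(2A)$.
Hence the expected number of edges with an end outside $N[Z]$ is at most $\Delta n/(2A)$.
By Markov's inequality, we can fix $Z$ so that none of these three quantities exceeds four times the stated bound.
That is,
\begin{equation}
\label{eq:Z}
\size{Z}\leq\frac{4An}{\Delta},\qquad\size{E(G[Z])}\leq\frac{2A^2n}{\Delta},\qquad\size{E(G[N[Z]])}\geq\frac{3}{4}\epsilon\Delta n.
\end{equation}
Partition $N[Z]$ into \emph{clusters} $S_z$ for $z\in Z$ so that $z\in S_z\subseteq N[z]$.
Every cluster has at most $2\Delta$ vertices.

\smallskip
\noindent\emph{Step 2: a matching between the clusters.}
Let $\mu=\lceil q^3\Delta\rceil$, so that $q^3\Delta\leq\mu\leq 2q^3\Delta$.
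Let $M$ be an inclusion-maximal matching in $G$ subject to the following two conditions: every edge of $M$ joins two distinct clusters, and at most $\mu$ edges of $M$ join any given pair of clusters.
We show that $\size{M}\leq\epsilon n/8$.

Define a multigraph $H$ on $Z$ as follows.
For every edge $xx'\in M$ with $x\in S_z$ and $x'\in S_{z'}$, add an edge between $z$ and $z'$ with route $\{z,x,x',z'\}\subseteq S_z\cup S_{z'}$.
Since $M$ is a matching, every vertex outside $Z$ lies on at most one route, and every $z\in Z$ lies on at most $\size{S_z}\leq 2\Delta$ routes.
The two routes in a conflict lie in different clusters, so they are disjoint, and hence an edge of $G$ joins them.
An edge of $G$ with zero, one, or two ends in $Z$ accounts for at most $1$, $2\Delta$, or $4\Delta^2$ conflicts, respectively.
By~\eqref{eq:Z}, the number of conflicts is at most
\[\frac{\Delta n}{2}+2\Delta\cdot\Delta\size{Z}+4\Delta^2\size{E(G[Z])}\leq\Bigl(\frac12+8A+8A^2\Bigr)\Delta n\leq 10A^2\Delta n.\]
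Lemma~\ref{lem:crossing} with $p=q^2$ now gives
\[\size{M}\leq\frac{w^b\cdot 2q^3\Delta}{q^2}\cdot\frac{4An}{\Delta}+\frac{q^4}{q^3\Delta}\cdot 10A^2\Delta n=(8Aw^b+10A^2)qn=\frac{\epsilon n}{8}.\]

\smallskip
\noindent\emph{Step 3: a sparse graph of clusters.}
Let $S'_z=S_z\setminus V(M)$ for $z\in Z$, and let $G'$ be the subgraph of $G$ induced on the union of these sets.
At most $2\Delta\size{M}\leq\epsilon\Delta n/4$ edges of $G$ have an end in $V(M)$.
By~\eqref{eq:Z}, the graph $G'$ has at least $\epsilon\Delta n/2$ edges.

Let $J$ be the simple graph on $Z$ in which $z$ and $z'$ are adjacent when $S'_z$ and $S'_{z'}$ touch.
By the maximality of $M$, for every edge $zz'$ of $J$, exactly $\mu$ edges of $M$ join $S_z$ and $S_{z'}$.
Therefore,
\begin{equation}
\label{eq:J}
\size{E(J)}\leq\frac{\size{M}}{\mu}\leq\frac{n}{q^3\Delta}\qquad\text{and}\qquad\size{Z}+\size{E(J)}\leq\frac{2n}{q^3\Delta}.
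\end{equation}

\smallskip
\noindent\emph{Step 4: thin sets in many clusters.}
Partition the edges of $G'$ into \emph{blocks}: the edges inside $S'_z$, for each $z\in Z$, and the edges between $S'_z$ and $S'_{z'}$, for each $zz'\in E(J)$.
Call a block \emph{heavy} if it has at least $h\Delta^2$ edges.
By~\eqref{eq:J}, the other blocks have at most $2h\Delta n/q^3=\epsilon\Delta n/4$ edges in total.
So the heavy blocks have at least $\epsilon\Delta n/4$ edges in total.

Consider a heavy block, and let $X$ be the union of the one or two sets $S'_z$ that define it.
We have $\size{X}\leq 4\Delta$, so $G[X]$ has at least $(h/16)\size{X}^2$ edges.
We also have $\size{X}\geq h\Delta$, because all degrees are at most $\Delta$.
By Lemma~\ref{lem:dense}, the set $X$ has a thin subset of size at least $2\sigma\Delta$.

Call $z\in Z$ \emph{rich} if $S'_z$ has a thin subset of size at least $\sigma\Delta$, and let $r$ be the number of rich vertices.
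We have just shown that every edge in a heavy block has an end in $S'_z$ for some rich $z$.
Each $S'_z$ is incident with at most $2\Delta^2$ edges, so
\[r\geq\frac{\epsilon n}{8\Delta}.\]
By~\eqref{eq:J}, the rich vertices span at most $r/h$ edges of $J$.
By Turán's theorem, they include a set $I$ that is independent in $J$ and has size at least $r/(1+2/h)\geq hr/3$.
No two of the sets $S'_z$ with $z\in I$ touch.
Hence the union of their largest thin subsets is thin, and its size is at least
\[\sigma\Delta\cdot\frac{hr}{3}\geq\frac{\sigma h\epsilon}{24}\,n.\qedhere\]
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We begin with the lower bound announced in the introduction, which is a standard product argument.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Walczak~\cite{Wal15} constructed triangle-free intersection graphs of segments with arbitrarily small independence ratio.
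Let $G_1$ be such a graph with $n_1$ vertices and $\alpha(G_1)\leq 2^{-C-1}n_1$.
As a string graph, $G_1$ has no induced proper subdivision of $K_5$~\cite{Sin66}.
Let $G_m$ be its $m$th lexicographic power.

A proper subdivision of $K_5$ is connected and has minimum degree at least $2$ and girth at least $6$, so it has no non-trivial module.
An induced subgraph of a lexicographic product that has no non-trivial module is an induced subgraph of one of the factors.
Thus $G_m\in\calG_5$.
The order, the clique number, and the independence number are multiplicative under lexicographic products.
Hence $\chi(G_m)\geq 2^{(C+1)m}$, while $(\omega(G_m)\log\size{V(G_m)})^C=2^{Cm}(m\log n_1)^C$.
It remains to take $m$ large.
\end{proof}

The main question left open is whether $\log\log n$ can be replaced by $\beta(G)$.

\begin{conjecture}
\label{conj:main}
For every graph $F$, there is a constant $C$ such that every graph $G$ with clique number $\omega$ and no induced subdivision of $F$ satisfies $\chi(G)\leq\omega^{C(\log\omega+\beta(G))}$.
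\end{conjecture}

This would imply that every $\chi$-bounded hereditary class with an excluded induced subdivision is quasi-polynomially $\chi$-bounded.
Theorem~\ref{thm:chi} confirms the inequality of Conjecture~\ref{conj:main} for all graphs with at most $2^\omega$ vertices.
It also shows that, for fixed $F$, graphs with chromatic number exponential in $\omega$ must have $2^{2^{\Omega(\omega/\log\omega)}}$ vertices.

Lemma~\ref{lem:main} involves no logarithmic factor.
The logarithm in Theorem~\ref{thm:halving} comes only from the choice of one degree scale among many.
Burling's construction exploits the edges between different scales, so a proof of Conjecture~\ref{conj:main} along these lines would have to use the absence of $B_k$ to control those edges.

\end{document}
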